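# Equality in Barthe's reverse Brascamp–Lieb inequality, from the inequality itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky, Kalantzopoulos and Xi characterized equality in the geometric case of Barthe's reverse Brascamp–Lieb inequality. The known proofs analyse the optimal transport proof of the inequality. We give a short proof, for arbitrary integrable functions, that uses only the statement of the inequality. Convolving with a Gaussian and multiplying by a Gaussian shows that, for a smoothed extremizer, the supremum in Barthe's inequality is attained at the orthogonal projections, up to fixed translations. The theorem then follows by differentiation. No transport map, regularity theory, determinant inequality or previously known equality case is used.

## 1. Introduction

Let $E_1,\dots,E_k$ be linear subspaces of $\mathbb R^n$ with orthogonal projections $P_1,\dots,P_k$, and let $c_1,\dots,c_k>0$ satisfy

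$$\sum_{i=1}^k c_iP_i=I. \tag{1}$$

Lebesgue measure on $\{0\}$ is the unit mass, so zero subspaces $E_i$ play no role and may be discarded. For functions $f_i:E_i\to[0,\infty)$ put

$$S(x)=\sup\Big\{\prod_i f_i(x_i)^{c_i}\ :\ x_i\in E_i,\ \sum_i c_ix_i=x\Big\}.$$

In a *decomposition* $x=\sum c_ix_i$ it is always understood that $x_i\in E_i$. By (1), $x_i=P_ix$ gives a decomposition of $x$. We say that $f:\mathbb R^n\to[0,\infty]$ *dominates* $(f_i)$ if $f\ge S$ everywhere.

**Barthe's inequality** [2]. *If the $f_i$ are integrable and a measurable function $f$ dominates $(f_i)$, then*

$$\int_{\mathbb R^n}f\ \ge\ \prod_i\Big(\int_{E_i}f_i\Big)^{c_i}. \tag{B}$$

Proofs of (B) without optimal transport are given in [3] and [9].

The function $S$ need not be measurable. Following [5], we call a tuple $(f_i)$ of non-negative integrable functions an *extremizer* if

$$\int_{*}S=\prod_i\Big(\int_{E_i}f_i\Big)^{c_i},$$

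where the inner integral $\int_*S$ is the supremum of $\int\psi$ over measurable $\psi$ with $0\le\psi\le S$.

### The theorem

A non-zero subspace $V$ is *critical* if $\sum_i c_i\dim(E_i\cap V)=\dim V$. The *independent subspaces* $F_1,\dots,F_\ell$ are the non-zero spaces of the form $\bigcap_i E_i'$, where each $E_i'$ is $E_i$ or $E_i^\perp$. They are the joint eigenspaces of $P_1,\dots,P_k$, and they are pairwise orthogonal. We allow $\ell=0$. The *dependent subspace* is

$$F_0=(F_1\oplus\dots\oplus F_\ell)^\perp .$$

Let $Q_j$ be the orthogonal projection onto $F_j$ for $0\le j\le\ell$, and let $J_i=\{j\ge1:F_j\subset E_i\}$. An independent subspace is *shared* if it lies in $E_\alpha\cap E_\beta$ for some $\alpha\ne\beta$.

**Theorem 1** (Böröczky–Kalantzopoulos–Xi [5, Theorem 4]). *Let $(f_i)$ be an extremizer with $\int f_i>0$ for all $i$. Then*

$$f_i(x)=\theta_i\,e^{-\langle AQ_0x,\;Q_0x-b_i\rangle}\prod_{j\in J_i}h_j\big(Q_j(x-w_i)\big) \tag{2}$$

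*for almost every $x\in E_i$, where*

- *$\theta_i>0$, $b_i\in E_i\cap F_0$ and $w_i\in E_i$;*
- *$h_j:F_j\to[0,\infty)$ is integrable, and is log-concave if $F_j$ is shared;*
- *$A:F_0\to F_0$ is symmetric and positive definite, and its eigenspaces are critical.*

*Conversely, if (2) holds with such data for every $i$ and every $x\in E_i$, then $(f_i)$ is an extremizer.*

### Previous proofs

The case $E_1=\dots=E_k=\mathbb R^n$ is Dubuc's description [7] of equality in the Prékopa–Leindler inequality. Ishige, Liu and Salani [8] gave a heat equation proof of that result for continuous compactly supported functions. Barthe [2] studied equality when $\dim E_i=1$. The analogue of Theorem 1 for the forward Brascamp–Lieb inequality is due to Valdimarsson [11], building on [4].

The proof of Theorem 1 in [5] uses:

1. Brenier maps and Caffarelli's regularity theory;
2. the Ball–Barthe determinant inequality and its equality case, obtained from a matroid lemma and the structure theory of critical subspaces;
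3. the fact that convolution and suitable multiplication with Gaussians preserve extremizers;
4. a linear growth estimate for Brenier maps, due to E. Milman, and Fourier analysis of tempered distributions;
5. Dubuc's theorem.

Ammari [1] indicates how to extend this argument to a regularized inequality.

The simplest route known to me is that of Li and Huang [10], who treat continuous functions in the setting of isotropic measures on a Grassmannian. They replace item 4 by an elementary lemma on functions whose Hessian commutes with the projections. They still obtain the commutation from transport maps and the equality case of the determinant inequality.

### What is new

We prove Theorem 1 in full without items 1, 2, 4 and 5. Besides (B), we use only textbook analysis and linear algebra. In particular, Dubuc's theorem is reproved along the way.

The new step is Proposition 4. It says that for a smoothed extremizer there are fixed vectors $a_i\in E_i$ such that the supremum defining $S(x)$ is attained at $x_i=a_i+P_ix$ for every $x$. The reason is that $(P_ix)$ is the *only* optimal decomposition of $x$ for the standard Gaussian. Multiplication by a Gaussian forces this decomposition on any other smoothed extremizer. The first-order condition for optimality then shows that $S$ factorizes along every splitting $E_i\oplus E_i^\perp$. This replaces the whole transport and determinant part of the earlier proofs.

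The following ideas are borrowed, and all of them are proved below.

- That convolution preserves extremizers is due to Barthe [2], and that the heat flow preserves domination appears in [3].
- Products with a Gaussian appear in [5, Section 7]. There they are handled with Brenier maps and serve to obtain Gaussian decay.
- The third-derivative argument and the Fourier deconvolution in Section 4 appear in [10, Lemmas 2.3 and 2.4]. Measures that factorize along a family of splittings are also studied by Courtade [6].

## 2. Three facts from linear algebra

**The spaces $F_j$.** For $j\ge1$, the projection $P_i$ is the identity on $F_j$ if $j\in J_i$, and is zero on $F_j$ otherwise. Hence $P_i$ also preserves $F_0$ and commutes with every $Q_j$. Moreover

$$E_i=(E_i\cap F_0)\oplus\bigoplus_{j\in J_i}F_j,\qquad\qquad \sum_{i:\,j\in J_i}c_i=1\quad(j\ge1). \tag{3}$$

The second identity is (1) applied to a non-zero vector of $F_j$.

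**Critical subspaces** (cf. [4]). A non-zero subspace $V$ is critical if and only if $P_iV\subset V$ for all $i$. Indeed, let $P_V$ be the orthogonal projection onto $V$. Then $\operatorname{tr}(P_iP_V)=\sum_e|P_ie|^2$, where $e$ runs over an orthonormal basis of $V$ extending one of $E_i\cap V$. So

$$\operatorname{tr}(P_iP_V)\ge\dim(E_i\cap V),$$

with equality exactly when $V=(V\cap E_i)\oplus(V\cap E_i^\perp)$, that is, when $P_iV\subset V$. The claim follows because $\sum_i c_i\operatorname{tr}(P_iP_V)=\dim V$ by (1).

Consequently, *a symmetric operator on $F_0$ has critical eigenspaces if and only if it commutes with every $P_i|_{F_0}$.*

**The Gaussian identity.** If $x=\sum c_ix_i$, then $\sum c_i\langle x_i,P_ix\rangle=|x|^2=\sum c_i|P_ix|^2$. Expanding the squares gives

$$\sum_i c_i|x_i|^2=|x|^2+\sum_i c_i|x_i-P_ix|^2. \tag{4}$$

On any subspace, of dimension $d$ say, write $\gamma_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$. Taking traces in (1) gives $\sum c_i\dim E_i=n$. So, for every decomposition $x=\sum c_ix_i$,

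$$\prod_i\gamma_t(x_i)^{c_i}=\gamma_t(x)\,\exp\Big(-\frac1{2t}\sum_i c_i|x_i-P_ix|^2\Big)\le\gamma_t(x). \tag{5}$$

## 3. Where the supremum is attained

Call a system $(f;f_1,\dots,f_k)$ of non-negative Borel functions with finite positive integrals *tight* if $f$ dominates $(f_i)$ and equality holds in (B). Call it *regular* if all $k+1$ functions are positive, smooth and tend to $0$ at infinity.

**Lemma 2.** *If $(f;f_i)$ is tight and regular, then every $x\in\mathbb R^n$ has a decomposition $x=\sum c_ix_i$ with $f(x)=\prod f_i(x_i)^{c_i}$.*

*Proof.* The function $\Pi(x_1,\dots,x_k)=\prod f_i(x_i)^{c_i}$ on $E_1\times\dots\times E_k$ is positive, continuous and tends to $0$ at infinity. Hence the supremum defining $S(x)$ is attained. For $s>0$, the set $\{S\ge s\}$ is therefore a linear image of the compact set $\{\Pi\ge s\}$. So $S$ is upper semicontinuous, and $\{f>S\}$ is open.

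We have $S\le f$, while (B) and tightness give $\int S\ge\int f$. Thus the open set $\{f>S\}$ is null, and hence empty. ∎

**Lemma 3.** *If $(f;f_i)$ is tight, then $(f*\gamma_t;\,f_i*\gamma_t)$ is tight and regular for every $t>0$.*

*Proof.* Let $a=\sum c_ia_i$ be any decomposition. By (5),

$$f\,\gamma_t(\cdot-a)\quad\text{dominates}\quad\big(f_i\,\gamma_t(\cdot-a_i)\big). \tag{6}$$

Applying (B) to these functions gives $(f*\gamma_t)(a)\ge\prod(f_i*\gamma_t)(a_i)^{c_i}$. So $f*\gamma_t$ dominates $(f_i*\gamma_t)$. Convolution with $\gamma_t$ preserves integrals. It also turns a non-negative function with finite positive integral into a positive smooth function tending to $0$ at infinity. ∎

**Proposition 4.** *If $(f;f_i)$ is tight and regular, then there are $a_i\in E_i$ with $\sum c_ia_i=0$ such that*

$$f(x)=\prod_i f_i(a_i+P_ix)^{c_i}\qquad\text{for all }x\in\mathbb R^n.$$

*Proof.* Write $\gamma=\gamma_1$. By Lemma 3, we may apply Lemma 2 to $(f*\gamma;f_i*\gamma)$ at the point $0$. This gives $a_i\in E_i$ with $\sum c_ia_i=0$ and

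$$\int f\gamma=\prod_i\Big(\int f_i\,\gamma(\cdot-a_i)\Big)^{c_i}.$$

Together with (6), this says that the regular system $\big(f\gamma;\,f_i\,\gamma(\cdot-a_i)\big)$ is tight.

Apply Lemma 2 to this system at an arbitrary point $x$. We obtain a decomposition $x=\sum c_ix_i$ with

$$f(x)\gamma(x)=\prod_i f_i(x_i)^{c_i}\prod_i\gamma(x_i-a_i)^{c_i}.$$

Since also $x=\sum c_i(x_i-a_i)$, identity (5) turns this into

$$f(x)=\prod_i f_i(x_i)^{c_i}\cdot\exp\Big(-\frac12\sum_i c_i|x_i-a_i-P_ix|^2\Big).$$

But $0<\prod f_i(x_i)^{c_i}\le f(x)$ by domination. Hence $x_i=a_i+P_ix$ for all $i$, and $f(x)=\prod f_i(x_i)^{c_i}$. ∎

## 4. The structure of tight systems

The *marginal* of a probability density $f$ on a subspace $V$ is the density $y\mapsto\int_{V^\perp}f(y+z)\,dz$ on $V$.

**Proposition 5.** *Let $(f;f_i)$ be a tight system of probability densities, and let $h_j$ be the marginal of $f$ on $F_j$ for $0\le j\le\ell$. Then, up to null sets:*

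*(a) $f_i$ is a translate of the marginal of $f$ on $E_i$;*

*(b) $f(x)=\prod_{j=0}^\ell h_j(Q_jx)$;*

*(c) $h_0$ is a Gaussian density whose covariance commutes with every $P_i|_{F_0}$;*

*(d) $h_j$ is log-concave if $j\ge1$ and $F_j$ is shared.*

*Proof for regular systems.* Take $a_i$ from Proposition 4 and put

$$u(x)=-\log\frac{f(x)}{f(0)},\qquad u_i(y)=-\log\frac{f_i(a_i+y)}{f_i(a_i)}\qquad(x\in\mathbb R^n,\ y\in E_i).$$

These smooth functions vanish at $0$. Since $\sum c_ia_i=0$ and $f(0)=\prod f_i(a_i)^{c_i}$, domination reads

$$\sum_i c_iu_i(y_i)-u\Big(\sum_i c_iy_i\Big)\ge0\qquad(y_i\in E_i). \tag{7}$$

By Proposition 4, the left side vanishes at $(y_i)=(P_ix)$ for every $x$. Its gradient in $y_i$ therefore vanishes there too, which means

$$P_i\nabla u(x)=\nabla u_i(P_ix).$$

Integrating along $E_i$ gives

$$u(y+z)=u_i(y)+u(z)\qquad(y\in E_i,\ z\in E_i^\perp). \tag{8}$$

In particular $u_i=u|_{E_i}$.

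**(a)** Exponentiate (8) and integrate over $z$. This shows that the marginal of $f$ on $E_i$ is a constant multiple of $f_i(a_i+\cdot)$. Both are probability densities, so they are equal.

**(b)** By (8), the Hessian $H(x)=\nabla^2u(x)$ commutes with every $P_i$. So it preserves the joint eigenspaces $F_1,\dots,F_\ell$ and, being symmetric, also $F_0$. Thus the mixed second derivatives of $u$ between different spaces $F_j$ vanish. As $u(0)=0$, we get

$$u(x)=\sum_{j=0}^\ell u(Q_jx).$$

This proves (b), and shows that $h_j$ is a constant multiple of $e^{-u}|_{F_j}$.

**(c)** Fix $x$ and consider the symmetric bilinear map

$$T(v,w)=\partial_v\partial_w\nabla u(x)=(\partial_vH)(x)\,w\ \in\mathbb R^n .$$

Since $\partial_vH$ commutes with $P_i$, we have $P_iT(v,w)=T(v,P_iw)$. By symmetry, also $P_iT(v,w)=T(P_iv,w)$. Hence, for all $\alpha,\beta$,

$$P_\alpha P_\beta T(v,w)=T(P_\alpha v,P_\beta w)=P_\beta P_\alpha T(v,w).$$

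So the span $W$ of the values of $T$ is invariant under all the $P_i$, and their restrictions to $W$ commute. Commuting symmetric operators have a common eigenbasis, and a common eigenvector of the $P_i$ lies in an independent subspace. Therefore $W\perp F_0$.

As $x$ was arbitrary, all third derivatives of $u|_{F_0}$ vanish. Thus $u|_{F_0}$ is a polynomial of degree at most two. Its Hessian $H(0)|_{F_0}$ commutes with every $P_i|_{F_0}$, and is positive definite because $h_0$ is integrable. So $h_0$ is Gaussian, with the inverse of this Hessian as its covariance.

**(d)** Let $F_j\subset E_\alpha\cap E_\beta$ with $\alpha\ne\beta$. By (3), $c=c_\alpha$ lies in $(0,1)$. Given $y,z\in F_j$, use (7) with $y_\alpha=y$ and $y_i=P_iz$ for $i\ne\alpha$. Each $P_iz$ is $z$ or $0$, and $u_i=u|_{E_i}$. So (3) gives

$$u\big(cy+(1-c)z\big)\le c\,u(y)+(1-c)\,u(z).$$

Take $y=p+(1-c)sv$ and $z=p-csv$ with $p,v\in F_j$, and expand to second order in $s$. This yields $\langle H(p)v,v\rangle\ge0$. Hence $u|_{F_j}$ is convex, and $h_j$ is log-concave.

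*Proof in general.* By Lemma 3, statements (a)–(d) hold for $(f*\gamma_t;f_i*\gamma_t)$ for every $t>0$. We transfer them to $(f;f_i)$.

Write $\hat g(\xi)=\int g(x)e^{\mathrm i\langle\xi,x\rangle}dx$. Taking the marginal on $V$ restricts the Fourier transform to $V$. Convolving with $\gamma_1$ multiplies it by $e^{-|\xi|^2/2}$. Take Fourier transforms in (a)–(c) for $t=1$ and cancel this factor. We obtain

$$\begin{aligned}
\hat f_i(\xi)&=e^{\mathrm i\langle a_i,\xi\rangle}\hat f(\xi)&&(\xi\in E_i),\\
\hat f(\xi)&=\prod_{j=0}^\ell\hat h_j(Q_j\xi)&&(\xi\in\mathbb R^n),\\
\hat h_0(\xi)&=e^{\mathrm i\langle m,\xi\rangle-\langle\Sigma\xi,\xi\rangle/2}&&(\xi\in F_0).
\end{aligned}$$

Here $a_i\in E_i$, and $m$ and $\Sigma+I$ are the mean and covariance of $h_0*\gamma_1$. Thus $\Sigma$ commutes with every $P_i|_{F_0}$. It is positive definite because $\hat h_0$ tends to $0$ at infinity, by the Riemann–Lebesgue lemma. Uniqueness of the Fourier transform now gives (a)–(c).

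For (d), let $F_j$ be shared. The marginal of $f*\gamma_t$ on $F_j$ is $h_j*\gamma_t$, so this function is log-concave for every $t>0$. It converges to $h_j$ in $L^1$ as $t\to0$, and hence almost everywhere along some sequence $t_r\to0$. The function $h=\liminf_r h_j*\gamma_{t_r}$ equals $h_j$ almost everywhere, and satisfies

$$h\big((1-\lambda)y+\lambda z\big)\ge h(y)^{1-\lambda}h(z)^\lambda\qquad\text{whenever }h(y),h(z)>0\text{ and }0<\lambda<1.$$

If $h(y)=\infty$ for some $y$, then $h=\infty$ on the set $\frac12(y+\{h>0\})$. This set has positive measure, contradicting integrability. So $h$ is a finite log-concave representative of $h_j$. ∎

## 5. Proof of Theorem 1

Given $A$ and $h_1,\dots,h_\ell$ as in the theorem, put $R=A^{1/2}Q_0$. By Section 2, $R$ commutes with every $P_i$. Define

$$G(x)=e^{-|Rx|^2}\prod_{j=1}^\ell h_j(Q_jx)\quad(x\in\mathbb R^n),\qquad G_i(x)=e^{-|Rx|^2}\prod_{j\in J_i}h_j(Q_jx)\quad(x\in E_i).$$

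Formula (2) does not depend on the component $Q_0w_i\in E_i\cap F_0$ of $w_i$, so we may take $Q_0w_i=b_i/2$. Completing the square then shows that the functions in (2) are exactly those of the form

$$f_i=\theta_i'\,G_i(\cdot-w_i),\qquad\theta_i'>0,\quad w_i\in E_i. \tag{9}$$

**Necessity.** Let $(f_i)$ be an extremizer, normalized so that $\int f_i=1$. Then $\int_*S=1$.

We first deal with measurability. By Lusin's theorem, $E_i$ is covered, up to a null set, by countably many compact sets such that the restriction of $f_i$ to each of them is continuous. Redefine $f_i$ to be $0$ outside their union, which makes $f_i$ Borel. Let $f$ be the supremum function of the modified tuple, so that $f$ is at most the original $S$.

For $s\ge0$, the set $\{(x_i):\prod f_i(x_i)^{c_i}>s\}$ is a countable union of relatively open subsets of compact sets. It is therefore $\sigma$-compact, and so is its linear image $\{f>s\}$. Hence $f$ is Borel, and (B) gives

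$$1\le\int f\le\int_*S=1.$$

Thus $(f;f_i)$ is a tight system of probability densities.

Apply Proposition 5. Choose finite representatives of $h_1,\dots,h_\ell$, log-concave when $F_j$ is shared. Let $\Sigma$ be the covariance of $h_0$ and put $A=\frac12\Sigma^{-1}$. By (c) and Section 2, the eigenspaces of $A$ are critical. By (b) and (c), $f$ is almost everywhere a positive multiple of a translate of $G$.

For $y\in E_i$ and $z\in E_i^\perp$ we have $Ry\perp Rz$, so

$$G(y+z)=G_i(y)\cdot e^{-|Rz|^2}\prod_{j\ge1,\ j\notin J_i}h_j(Q_jz).$$

Integrating over $z$ shows that the marginal of $f$ on $E_i$ is a positive multiple of a translate of $G_i$. By (a), formula (9) holds almost everywhere.

**Sufficiency.** Replacing each $f_i$ by $\theta_i'f_i(\cdot-w_i)$ translates $S$ by $\sum c_iw_i$ and multiplies it by $\prod(\theta_i')^{c_i}$. This preserves extremizers, so by (9) we may assume $f_i=G_i$.

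Let $x=\sum c_ix_i$ be a decomposition. Since $Rx_i\in E_i$, identity (4) gives

$$|Rx|^2\le\sum_i c_i|Rx_i|^2.$$

For $j\ge1$, the sum $Q_jx=\sum_{i:\,j\in J_i}c_iQ_jx_i$ is a convex combination by (3). Hence

$$h_j(Q_jx)\ge\prod_{i:\,j\in J_i}h_j(Q_jx_i)^{c_i}.$$

This follows from log-concavity if $F_j$ is shared. Otherwise there is only one term, and it is trivial. Both inequalities are equalities when $x_i=P_ix$. Therefore $S=G$.

Finally, let $V_\lambda$ be the eigenspace of $A$ for the eigenvalue $\lambda$. Each $V_\lambda$ is invariant under $P_i$, so $E_i\cap F_0=\bigoplus_\lambda(E_i\cap V_\lambda)$. Fubini's theorem gives

$$\int G=\prod_\lambda\Big(\frac\pi\lambda\Big)^{\frac12\dim V_\lambda}\prod_{j=1}^\ell\int h_j,\qquad\int G_i=\prod_\lambda\Big(\frac\pi\lambda\Big)^{\frac12\dim(E_i\cap V_\lambda)}\prod_{j\in J_i}\int h_j.$$

By the criticality of the $V_\lambda$ and by (3), we get $\int G=\prod_i(\int G_i)^{c_i}$. So $(G_i)$ is an extremizer. ∎
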